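\documentclass[11pt]{amsart}
\usepackage{amsthm, amssymb, amsmath}

\newcommand{\sm}{\mathrm{Sim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A grammar for the co-word problem]
{A grammar for the co-word problem of a local similarity group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{co-word problem} of a finitely generated group consists of the
words in the generators whose value is not the identity. Farley proved that
this language is context-free for the finitely generated subgroups of
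Hughes's $\mathcal{FSS}$ groups, provided that the balls of the underlying
ultrametric space fall into finitely many similarity classes.

We give a short, self-contained proof by writing down a grammar. The
argument uses no automata, no test partitions, and no closure properties of
context-free languages. It also does not need the hypothesis on similarity
classes.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a group $G$ is generated, as a monoid, by a finite set $S$. The
words of $S^{\ast}$ with non-trivial value in $G$ form the \emph{co-word
problem} $\mathrm{CoWP}_{S}(G)$, and the remaining words form the \emph{word
problem}. The groups with context-free word problem are the virtually free
ones, by the theorem of Muller and Schupp \cite{MS}. The larger class
$co\mathcal{CF}$, in which the co-word problem is context-free, was first
studied by Holt, Rees, R\"{o}ver, and Thomas \cite{HRRT}. Lehnert and
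Schweitzer \cite{LS} proved that it contains Thompson's group $V$, and
Lehnert's conjecture, as reformulated in \cite{BMN}, predicts that all of
its members embed in $V$.

Hughes \cite{Hughes} generalized $V$ by attaching a group $\Gamma(\sm_{X})$,
called an $\mathcal{FSS}$ group, to each finite similarity structure
$\sm_{X}$ on a compact ultrametric space $X$. Farley \cite{Farley} proved
the following theorem under the further assumption that there are finitely
many $\sm_{X}$-classes of balls.

\begin{main}
Let $\sm_{X}$ be a finite similarity structure on a compact ultrametric
space $X$. If a subgroup $G \leq \Gamma(\sm_{X})$ is generated as a monoid
by a finite set $S$, then $\mathrm{CoWP}_{S}(G)$ is context-free.
\end{main}

Farley's argument is modelled on \cite{LS}. He finds a finite ``test
partition'' of $X$ that detects some cyclic shift of every non-trivial word,
encodes balls by means of a confluent rewriting system, and builds pushdown
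automata that act on the codes. He then applies the theorem of Oshiba and
Maslov that context-free languages are closed under cyclic shifts (see
\cite[Exercise 6.4(c)]{HU}).

There is now a second route. Bodart, D'Angeli, Perego, and Rodaro
\cite{BDPR}, and independently Jaspars \cite{Jaspars}, showed that a
finitely generated group embeds in $V$ exactly when it has a faithful
context-free action. Theorem B of \cite{BDPR} uses this to embed
$\mathcal{FSS}$ groups in $V$; according to the introduction of that paper,
the actions are obtained by translating the earlier $co\mathcal{CF}$ proofs.
To return from an action or an embedding to the co-word problem, one still
needs \cite[Theorem 4.11]{DMPR} or \cite{LS}, and these again use the cyclic
shift theorem. We do not reprove the embedding. Since Theorem B is stated in
that introduction without a hypothesis on classes of balls, we also claim no
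priority for dropping the hypothesis. Our contribution is the proof.

We take finitely many subsets of $G$ as the variables of a grammar, and all
true inclusions between short products of them and single variables as the
productions. Such a grammar can derive only correct statements. Two
observations show that it derives ``$w \neq 1$'' whenever this is correct:
\begin{enumerate}
\item The path of a point under $w$ can be followed inside a fixed finite
family of balls, by applying similarities and passing to smaller or larger
balls. A passage to a larger ball cancels against a passage to a smaller one
that comes next. So one can first go only down, and then only up.
\item Such a path can be compared with a given similarity by stripping off
its two ends repeatedly, until the similarity and the path visibly disagree.
\end{enumerate}

The devices involved have classical models. Muller and Schupp \cite{MS} use
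short true relations as productions, with group elements where we have
subsets. The cancellation in (1) is that of a push against a pop, familiar
from the conversion of automata into grammars \cite{HU} and from the normal
form in polycyclic monoids \cite{NP}. The turning point of the path plays
the role of the ``narrow point'' in Birget's analysis \cite{Birget} of
\cite{LS}. Step (2) imitates the usual grammar for non-palindromes, and
replaces the cyclic shift theorem.

Section \ref{section:background} recalls the definitions. The grammar is
given in Section \ref{section:grammar}, observation (1) is proved in Section
\ref{section:itineraries}, and Section \ref{section:end} proves (2) and
deduces the theorem.

\section{Background} \label{section:background}

\subsection{Context-Free Grammars}

\begin{definition}
A \emph{context-free grammar} over a finite alphabet $S$ has finitely many
\emph{variables} and finitely many \emph{productions}
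$U \to V_{1} \cdots V_{k}$, where $k \geq 0$, $U$ is a variable, and each
$V_{i}$ is a variable or a letter of $S$. Put $L(s) = \{ s \}$ for
$s \in S$. The languages $L(U) \subseteq S^{\ast}$ are the smallest ones
such that $L(V_{1}) \cdots L(V_{k}) \subseteq L(U)$ for every production.
(For $k=0$, this says that $L(U)$ contains the empty word.) A language is
\emph{context-free} if it is $L(U)$ for a variable $U$ of some grammar.
\end{definition}

This is the standard definition. It is equivalent to the one by pushdown
automata \cite[Chapter 5]{HU}.

\subsection{Balls and Finite Similarity Structures}

Let $X$ be a non-empty compact metric space that is \emph{ultrametric}:
$d(x,z) \leq \max \{ d(x,y), d(y,z) \}$ for all $x,y,z$. A \emph{ball} is a
set $D_{\delta}(x) = \{ y \in X \mid d(x,y) < \delta \}$ with $\delta > 0$.
In particular, $X$ is a ball. The maximal proper subballs of a ball are its
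\emph{children}.

\begin{definition}[\cite{Hughes}]
A \emph{similarity} is a map that multiplies all distances by one positive
constant. A \emph{finite similarity structure} $\sm_{X}$ specifies, for all
balls $B$ and $C$, a finite (possibly empty) set $\sm_{X}(B,C)$ of bijective
similarities $B \to C$. The specified maps must include the identity of each
ball, and must be closed under inversion, composition, and restriction to
subballs. (A subball is always carried onto a ball, since
$h(B \cap D_{\delta}(x)) = C \cap D_{\lambda\delta}(h(x))$ when $x \in B$
and $h \colon B \to C$ has ratio $\lambda$.)

A \emph{region} for a homeomorphism $g$ of $X$ is a ball $R$ such that
$g(R)$ is a ball and $g|_{R} \in \sm_{X}(R, g(R))$. The group
$\Gamma(\sm_{X})$ consists of the homeomorphisms whose regions cover $X$.
\end{definition}

\begin{lemma} \label{lemma:balls}
The balls containing a given ball form a finite chain. Distinct children of
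a ball are disjoint. Each $h \in \sm_{X}(B,C)$ carries children of $B$ to
children of $C$.
\end{lemma}

\begin{proof}
By the ultrametric inequality, every point of a ball is a center for it. So
two balls that meet are nested. This gives the first two claims, except for
finiteness. The balls of radius $\delta$ partition $X$, and by compactness
there are finitely many of them. Every ball containing $D_{\delta}(x)$ is a
union of some of these, so finiteness follows. Lastly, $h$ and $h^{-1}$
carry subballs to subballs and preserve inclusion.
\end{proof}

\subsection{Standing Assumptions}

\begin{convention} \label{convention}
Let $G$ and $S$ be as in the Main Theorem. Words act on $X$ through their
values in $G$, with the rightmost letter acting first. For each $s \in S$,
use compactness to choose finitely many regions for $s$ that cover $X$. Call
a ball \emph{large} if it is $X$, or if it contains $R$ or $s(R)$ for some
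$s \in S$ and some chosen region $R$ for $s$. Set
\[ \cH = \bigcup_{B, C \text{ large}} \sm_{X}(B,C). \]
There are finitely many large balls by Lemma \ref{lemma:balls}, so $\cH$ is
finite.
\end{convention}

\section{A Grammar for $G$} \label{section:grammar}

\begin{definition} \label{def:grammar}
The variables are the following subsets of $G$, where $h \in \cH$ and $B$,
$C$ are large balls:
\begin{align*}
E_{h} &= \{ g \mid g \text{ extends } h \}, &
I_{B,C} &= \{ g \mid g(B) \subseteq C \}, \\
N_{h} &= \{ g \mid g \text{ does not extend } h \}, &
J_{B,C} &= \{ g \mid g(B) \supseteq C \}.
\end{align*}
There is a production $U \to V_{1} \cdots V_{k}$ whenever $0 \leq k \leq 3$
and the inclusion $V_{1} \cdots V_{k} \subseteq U$ holds in $G$. Here a
letter $s$ stands for the set $\{ s \}$, and the empty product is
$\{ 1_{G} \}$.
\end{definition}

This grammar is finite. Note that $N_{\id_{X}} = G - \{ 1_{G} \}$.

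\begin{lemma} \label{lemma:sound}
For each variable $U$, every word in $L(U)$ has its value in $U$.
\end{lemma}

\begin{proof}
The languages $\{ w \in S^{\ast} \mid w \text{ has its value in } U \}$
satisfy the inclusions required by the productions, and the $L(U)$ are the
smallest languages that do.
\end{proof}

From now on, we use without comment the fact that an inclusion
$V_{1} \cdots V_{k} \subseteq U$ in $G$, with $k \leq 3$, implies
$L(V_{1}) \cdots L(V_{k}) \subseteq L(U)$.

\section{Itineraries} \label{section:itineraries}

\begin{definition}
Let $w \in S^{\ast}$ and $x \in X$. An \emph{itinerary for $(w,x)$, from
$B_{0}$ to $C_{r}$}, is a factorization $w = u_{r} \cdots u_{1} u_{0}$ into
possibly empty words ($r \geq 0$), together with maps
$h_{i} \colon B_{i} \to C_{i}$ in $\cH$, such that:
\begin{enumerate}
\item $u_{i} \in L(E_{h_{i}})$ for $0 \leq i \leq r$;
\item the point $x_{i} = u_{i-1} \cdots u_{0}(x)$ lies in $B_{i}$ for
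$0 \leq i \leq r$, where $x_{0} = x$;
\item for $1 \leq i \leq r$, either $B_{i}$ is a child of $C_{i-1}$ (step
$i$ is a \emph{descent}), or $C_{i-1}$ is a child of $B_{i}$ (step $i$ is an
\emph{ascent}).
\end{enumerate}
The pairs $(u_{i}, h_{i})$ are the \emph{legs}. The itinerary is
\emph{reduced} if all descents come before all ascents.
\end{definition}

By Lemma \ref{lemma:sound}, $u_{i}$ agrees with $h_{i}$ on $B_{i}$. Thus
$x_{i+1} = h_{i}(x_{i}) \in C_{i}$, where $x_{r+1} = w(x)$.

\begin{proposition} \label{prop:reduced}
Every pair $(w,x)$ has a reduced itinerary from $X$ to $X$.
\end{proposition}

\begin{proof}
We first find some itinerary from $X$ to $X$. For the empty word, use the
single map $\id_{X}$. For a letter $s$, take a chosen region $R$ for $s$
that contains $x$. List the identity maps of the balls properly containing
$R$, in decreasing order; then $s|_{R}$; then the identity maps of the balls
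properly containing $s(R)$, in increasing order. Pair $s|_{R}$ with the word
$s$, and each identity map with the empty word. Longer words are handled by
induction: itineraries for $(w,x)$ and $(s,w(x))$ join into one for
$(sw,x)$, once the last leg $(u,h)$ of the former and the first leg
$(u',h')$ of the latter are merged into $(u'u, h'h)$. This is allowed
because $E_{h'} E_{h} \subseteq E_{h'h}$.

Now take an itinerary for $(w,x)$ from $X$ to $X$ with as few legs as
possible. If it is not reduced, then some step $i$ is an ascent while step
$i+1$ is a descent. Both $h_{i}(C_{i-1})$ and $B_{i+1}$ are then children of
$C_{i}$ containing $x_{i+1}$, so they are equal. Hence
\[ h = h_{i+1} \circ h_{i}|_{C_{i-1}} \circ h_{i-1} \colon
   B_{i-1} \to C_{i+1} \]
belongs to $\cH$, and $E_{h_{i+1}} E_{h_{i}} E_{h_{i-1}} \subseteq E_{h}$.
We may therefore replace these three legs by the single leg
$(u_{i+1} u_{i} u_{i-1}, h)$, contradicting minimality.
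\end{proof}

\begin{lemma} \label{lemma:monotone}
Consider an itinerary, and let $0 \leq i \leq j \leq r$. If steps
$i+1, \ldots, j$ are all ascents, then
$u_{j} \cdots u_{i+1} \in L(I_{C_{i},C_{j}})$. If they are all descents,
then $u_{j} \cdots u_{i+1} \in L(J_{C_{i},C_{j}})$.
\end{lemma}

\begin{proof}
We induct on $j$. If $j=i$, then the word is empty, and $1_{G}$ lies in both
sets. If step $j$ is an ascent, then $C_{j-1} \subseteq B_{j}$, so
$E_{h_{j}} I_{C_{i},C_{j-1}} \subseteq I_{C_{i},C_{j}}$. If it is a descent,
then $C_{j-1} \supseteq B_{j}$, so
$E_{h_{j}} J_{C_{i},C_{j-1}} \subseteq J_{C_{i},C_{j}}$.
\end{proof}

\begin{remark}
In Thompson's group $V$, a word $w$ acts near $x$ by replacing a prefix $p$
with a prefix $q$. The descents of a reduced itinerary read $p$ forwards,
and the ascents write $q$ backwards. The next proof compares $p$ with $q$
from their first letters onwards. Either just one of them runs out, or the
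next letters differ, or the next letters agree and the comparison continues.
\end{remark}

\section{Proof of the Main Theorem} \label{section:end}

\begin{proposition} \label{prop:compare}
Suppose that $(w,x)$ has a reduced itinerary from $B$ to $C$. If
$h \in \sm_{X}(B,C)$ and $w(x) \neq h(x)$, then $w \in L(N_{h})$.
\end{proposition}

\begin{proof}
We induct on the number $r$ of steps. If $r=0$, then $w \in L(E_{h_{0}})$,
and $E_{h_{0}} \subseteq N_{h}$ because $h_{0}(x) = w(x) \neq h(x)$.

Let $r \geq 1$. Strip off the two outer legs, setting
\[ v = u_{r-1} \cdots u_{1}, \qquad
   f = h_{r}^{-1} \, h \, h_{0}^{-1} \in \sm_{X}(C_{0}, B_{r}). \]
If $a \in E_{h_{r}}$, $b \in E_{h_{0}}$, and $agb$ extends $h$, then $g$
extends $f$. In other words, $E_{h_{r}} N_{f} E_{h_{0}} \subseteq N_{h}$.
Since $w = u_{r} v u_{0}$, it is enough to prove that $v \in L(N_{f})$.

If all $r$ steps are ascents, then $v \in L(I_{C_{0},C_{r-1}})$ by Lemma
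\ref{lemma:monotone}. Also $I_{C_{0},C_{r-1}} \subseteq N_{f}$, because
$f(C_{0}) = B_{r} \supsetneq C_{r-1}$.

If all $r$ steps are descents, then $v \in L(J_{C_{0},C_{r-1}})$ by Lemma
\ref{lemma:monotone}. Also $J_{C_{0},C_{r-1}} \subseteq N_{f}$, because
$f(C_{0}) = B_{r} \subsetneq C_{r-1}$.

Otherwise the descents are steps $1, \ldots, m$, where $1 \leq m \leq r-1$.
Then $B_{1}$ is a child of $C_{0}$, and both $f(B_{1})$ and $C_{r-1}$ are
children of $B_{r}$. These two balls are therefore disjoint or equal.

Suppose that they are disjoint. By Lemma \ref{lemma:monotone},
\[ v = (u_{r-1} \cdots u_{m+1})(u_{m} \cdots u_{2}) \, u_{1} \in
   L(I_{C_{m},C_{r-1}}) \, L(J_{C_{1},C_{m}}) \, L(E_{h_{1}}). \]
Every element of $I_{C_{m},C_{r-1}} J_{C_{1},C_{m}} E_{h_{1}}$ sends some
point of $B_{1}$ into $C_{r-1}$, and $f$ sends none there. So this product
is contained in $N_{f}$, and $v \in L(N_{f})$.

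Suppose that they are equal, so that
$f' = f|_{B_{1}} \in \sm_{X}(B_{1}, C_{r-1})$. The inner legs form a reduced
itinerary for $(v, x_{1})$ from $B_{1}$ to $C_{r-1}$, with $r-2$ steps, and
\[ v(x_{1}) = x_{r} = h_{r}^{-1}(w(x)) \neq h_{r}^{-1}(h(x)) = f'(x_{1}). \]
By induction, $v \in L(N_{f'})$. Since $N_{f'} \subseteq N_{f}$, we again
have $v \in L(N_{f})$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We show that $\mathrm{CoWP}_{S}(G) = L(N_{\id_{X}})$. Words in
$L(N_{\id_{X}})$ are non-trivial in $G$ by Lemma \ref{lemma:sound}.
Conversely, a word $w$ that is non-trivial in $G$ moves some $x \in X$.
Proposition \ref{prop:reduced} gives a reduced itinerary for $(w,x)$ from
$X$ to $X$, and Proposition \ref{prop:compare}, with $h = \id_{X}$, gives
$w \in L(N_{\id_{X}})$.
\end{proof}

\end{document}
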